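\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6in,9in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ham}{ham}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title{Overlaps in Homogeneous Self-Similar Sets Are Exact or Null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much measure the overlaps of a self-similar set can carry when no separation condition is assumed. For homogeneous systems on the real line with similarity dimension less than one, we prove that either there is an exact overlap, or the first-level pieces intersect in a null set for the natural self-similar measure. Accordingly, almost every point has either continuum many codings or exactly one. For these systems, this establishes an assertion of Bandt and Graf from 1992 whose proof had a gap, and answers a question of Simon and Xiao. No arithmetic assumption is made on the parameters.

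The result follows from a rigidity theorem for translates. Up to a null set, the intersection of the attractor with any of its translates consists of cylinders that the translation maps onto cylinders. The main estimate is a dimension gap for the points whose coding is altered at positive density by a translation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $D\subset\R$ be a finite set with $m\geq2$ elements, let $0<|\lambda|<1$, and consider the \emph{homogeneous} iterated function system (IFS)
\[
    \Phi=\{\varphi_d(x)=\lambda x+d\}_{d\in D}.
\]
Denote by $K$ its attractor and by $s=\log m/\log(1/|\lambda|)$ its similarity dimension. For a finite word $u$ over $D$, let $\varphi_u$ be the corresponding composition and put $K_u=\varphi_u(K)$. An \emph{exact overlap} is an identity $\varphi_u=\varphi_v$ with $u\neq v$. The \emph{codings} of $x\in K$ are its preimages under
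\[
    \Pi\colon D^{\mathbb N}\to K,\qquad \Pi(\omega)=\sum_{k\geq0}\omega_k\lambda^k .
\]
If $\mu$ is the uniform Bernoulli measure on $D^{\mathbb N}$, then $\nu=\Pi\mu$ is the \emph{natural self-similar measure}. Almost every point has a unique coding exactly when $\nu$ vanishes on the \emph{critical set}
\[
    \mathcal C=\bigcup_{d\neq d'}K_d\cap K_{d'} .
\]

The open set condition implies $\nu(\mathcal C)=0$. In 1992, Bandt and Graf~\cite{BG92} stated that the much weaker hypothesis $\dimh K=s$ is enough, but Simon and Solomyak~\cite{SS07} found a gap in the proof. The statement is known when $K$ has positive $s$-dimensional packing measure, which is the typical situation in transversal families with $s<1$; see Peres, Simon and Solomyak~\cite{PSS00}. That argument cannot cover all systems: Orponen~\cite{Orp13} constructed a homogeneous IFS with $\dimh K=s<1$ and zero packing measure.

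Simon and Xiao~\cite[Question 5.2]{SX26} recently asked, for general self-similar sets on the line, whether $\dimh\nu=s$ forces almost every point to have a unique coding. They showed that this hypothesis makes the measures $\varphi_d\nu$ mutually singular. They also gave an exponentially separated homogeneous example with $\dimh\mathcal C=\dimh K=s<1$. So the problem cannot be settled by bounding the dimension of $\mathcal C$.

The dimension of $\nu$ is now understood. After the work of Hochman~\cite{Hoc14} and many others, the exact overlaps conjecture on the line was proved by OpenAI~\cite{OAI26} and by Kittle and Kogler~\cite{KK26}. When $s\le1$ and there are no exact overlaps, it follows that $\Pi$ is injective on a set of full $\mu$-measure. This leaves open whether a typical point has further codings in the complementary null set. Such codings are invisible to $\mu$, and they are the subject of this paper.

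\subsection{Uniqueness of typical codings}

\begin{theorem}\label{thm:main}
Let $\Phi$ be a homogeneous IFS on $\R$ with $s<1$. The following are equivalent:
\begin{enumerate}
    \item $\Phi$ has no exact overlaps;
    \item $\dimh K=s$;
    \item $\dimh\nu=s$;
    \item $\nu(\mathcal C)=0$;
    \item $\nu$-almost every point has a unique coding.
\end{enumerate}
If they fail, then $\nu$-almost every point has continuum many codings.
\end{theorem}

The equivalence of (1)--(3) is contained in~\cite{KK26,OAI26}. What is new is that these conditions imply (4) and (5). In particular, the critical sets in the examples of Orponen and of Simon and Xiao are null. The theorem passes to higher dimensions by projection.

\begin{corollary}\label{cor:higher}
Consider an IFS on $\R^n$ whose maps share the linear part $\lambda O$, where $O$ is an orthogonal matrix of finite order. If $s<1$ and there are no exact overlaps, then almost every point for the natural measure has a unique coding.
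\end{corollary}

For $s>1$, almost every point has continuum many codings~\cite[Proposition 1.4]{SX26}. Our results do not cover $s=1$ or inhomogeneous systems, so in those cases the question of Simon and Xiao remains open.

\subsection{Intersections with translates}

We deduce Theorem~\ref{thm:main} from a statement about arbitrary translates of $K$.

\begin{theorem}\label{thm:translate}
Assume that $s<1$ and that $\Phi$ has no exact overlaps. Let $t\in\R$. For $\mu$-almost every $\omega$ with $\Pi(\omega)+t\in K$, there are a prefix $u$ of $\omega$ and a word $v$ such that $\varphi_u+t=\varphi_v$. In particular, $\nu(K\cap(K-t))>0$ if and only if $t=\varphi_v(0)-\varphi_u(0)$ for two words of equal length.
\end{theorem}

Under the strong separation condition, Elekes, Keleti and M\'ath\'e~\cite{EKM10} proved that a similar copy of $K$ meets $K$ in positive measure only if the intersection contains a cylinder. For translates of homogeneous sets, Theorem~\ref{thm:translate} replaces strong separation by the absence of exact overlaps. The case of an interval shows that $s<1$ is needed here.

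The main estimate says that a translation can rarely alter many digits. For $u,v\in D^n$, put
\[
    \val{u}=\sum_{0\le k<n}u_k\lambda^k,\qquad \Delta(u,v)=\val v-\val u,\qquad \ham(u,v)=\#\{k:u_k\neq v_k\},
\]
and define
\[
    N_n(\delta)=\sup_{t\in\R}\#\bigl\{(u,v)\in D^n\times D^n:\ |\Delta(u,v)-t|\leq\lambda^n,\ \ham(u,v)\geq\delta n\bigr\}.
\]

\begin{theorem}\label{thm:gap}
Assume that $0<\lambda<1/m$ and that $\Phi$ has no exact overlaps. There is $c>0$ such that
\[
    \limsup_{n\to\infty}\frac1n\log N_n(\delta)\leq\log m-c\,\delta^{5/4}\qquad\text{for all }\delta\in[0,1].
\]
\end{theorem}

Thus the set of $x$ for which $x$ and $x+t$ have codings that differ with upper density greater than $\delta>0$ has dimension less than $s$, uniformly in $t$. This does not yet give Theorem~\ref{thm:translate}, because two codings may differ on an infinite set of density zero. That is what happens in the example of~\cite{SX26}.

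\subsection{Organization of the paper}

Section~\ref{sec:entropy} proves an entropy formula for stationary digit sequences. It is known for independent digits~\cite{KK26,OAI26}, and for ergodic digits under exponential separation by Jordan and Rapaport~\cite{JR21}. Our proof adapts two ideas from~\cite{KK26,OAI26}: summing many independent copies, and pooling the contributions of blocks of very different lengths. The use of a Bernoulli factor follows the spirit of Wu~\cite{Wu19}.

Section~\ref{sec:exact} proves Theorem~\ref{thm:gap} for pairs with a prescribed exact value of $\Delta$. Section~\ref{sec:proofs} combines the two sections to obtain Theorem~\ref{thm:gap}. It then shows that sparse alternative codings, if they were typical, could be superposed into a family that violates this theorem. We end with open questions.

\smallskip
\noindent{\bf Notation}. Passing to the second iterate of $\Phi$, we assume $\lambda>0$, and we put $\chi=\log(1/\lambda)$. Logarithms are natural, $H$ denotes Shannon entropy, and intervals of positions consist of integers. Unless stated otherwise, constants depend only on $D$ and $\lambda$. We write $C_0=\diam K$.

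\section{Entropy of stationary digit sequences}\label{sec:entropy}

For a bounded random variable $X$ and $\rho>0$, let $H(X;\rho)=\int_0^1H(\lfloor X/\rho+a\rfloor)\,da$. We use the following standard facts; see~\cite[Section 2]{Var19}.
\begin{enumerate}[(E1)]
    \item $H(X;\rho)=H(\lfloor X/\rho\rfloor)+O(1)$. This quantity changes by $O(1)$ if $X$ is perturbed by $O(\rho)$ or $\rho$ is changed by a bounded factor. It changes by at most $H(X')+O(1)$ if any discrete variable $X'$ is added to $X$. If $X$ takes finitely many values, it tends to $H(X)$ as $\rho\to0$.
    \item Both $H(X;\rho)$ and $H(X;\rho)-H(X;2^j\rho)$, $j\geq1$, are non-negative, translation invariant and concave in the law of $X$. Hence they do not increase on average under conditioning, and do not decrease when an independent variable is added. Up to $O(1)$, the same is true of $H(X;\rho)-H(X;\rho')$ for every $\rho'\geq\rho$.
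\end{enumerate}

\begin{proposition}\label{prop:ergodic}
Let $E\subset\R$ be finite and let $(\xi_k)_{k\in\Z}$ be a stationary ergodic $E$-valued process. Put $X_n=\sum_{0\leq k<n}\xi_k\lambda^k$ and $h=\lim_n H(X_n)/n$. Then
\[
    \liminf_{n\to\infty}\frac1nH(X_n;\lambda^n)\geq\min\{\chi,h\}.
\]
\end{proposition}

\subsection{Reduction to independent blocks}

We may assume that $\xi$ has positive entropy. Fix $\varepsilon>0$. By Austin's weak Pinsker theorem~\cite{Aus18}, the system generated by $\xi$ is isomorphic to the product of an ergodic system $(Y,S)$ of entropy less than $\varepsilon$ and a Bernoulli shift $(B_i)_{i\in\Z}$. We take the latter on a finite alphabet. Choose $r$ and a measurable $E$-valued function $f$ such that
\[
    \xi'_k=f(S^ky,B_{k-r},\ldots,B_{k+r})
\]
differs from $\xi_k$ with probability less than $\varepsilon$. Replacing $\xi$ by $\xi'$ changes $X_n$ by a variable of entropy at most $\varepsilon'n$, where $\varepsilon'\to0$ as $\varepsilon\to0$. By the Abramov--Rokhlin formula, conditioning on $y$ lowers $H(X_n)$ by at most $\varepsilon n+o(n)$. So by (E1) and (E2) it suffices to assume $\xi=\xi'$ and to prove that $\alpha\geq\min\{\chi,h_1\}$, where
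\[
    \alpha=\lim_n\frac1n\EE H_y(X_n;\lambda^n),\qquad h_1=\liminf_n\frac1nH(X_n\mid y).
\]
Here $H_y$ is entropy for fixed $y$. In this section, constants may depend on the process.

Let $X=\sum_{k\geq0}\xi_k\lambda^k$ and $g_n(y)=H_y(X;\lambda^n)=H_y(X_n;\lambda^n)+O(1)$. We have
\begin{equation}\label{eq:split}
    X=X_{n-2r}+X''+\lambda^nX',
\end{equation}
where $X''$ takes boundedly many values. Given $y$, the variable $X'$ is independent of $X_{n-2r}$ and is distributed as $X$ over $S^ny$. Hence $g_{n+n'}(y)\geq g_n(y)+g_{n'}(S^ny)-O(1)$. By Kingman's theorem, $\alpha$ exists and $g_n/n\to\alpha$ in $L^1$. From now on we suppose, for a contradiction, that $\alpha<\chi$ and $\gamma:=h_1-\alpha>0$.

For a large $n$, define the \emph{blocks} $U_j=\sum_{jn\leq k<(j+1)n}\xi_k\lambda^k$, $j\in\Z$. The \emph{environment} consists of $y$ and the $B_i$ with $i$ within distance $r$ of $n\Z$. Given the environment, the blocks are independent. The conditional law $P_j$ of $U_j$ depends only on $y$ and on the $B_i$ within distance $r$ of $jn$ or $(j+1)n$.

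\subsection{Light scales}

Let $P$ be a finitely supported probability measure. An atom $x$ of $P$ is \emph{light at scale} $\ell\in\Z$ if there is an atom $x'$ with
\[
    3\lambda^\ell\leq|x-x'|\leq3\lambda^{\ell-1}\quad\text{and}\quad P(B(x',\lambda^\ell))\geq P(B(x,\lambda^\ell)).
\]
Of any two atoms at such a distance, at least one is light. Since $X_n$ takes values in a fixed finite set, there is $\ell_n$ such that $P_j$ has no light atoms at scales $\ell>jn+\ell_n$.

\begin{lemma}\label{lem:pairs}
There is $c_1=c_1(\lambda)\in(0,1]$ with the following property. If the atoms light at scale $\ell$ have mass $q$, then $P$ is a mixture of point masses and of uniform laws on pairs of points at distance in $[2\lambda^\ell,4\lambda^{\ell-1}]$, and the pairs have total weight $c_1q$.
\end{lemma}
\begin{proof}
Pair each light atom $x$, with weight $P(x)$, to a point drawn from $P$ conditioned on $B(x',\lambda^\ell)$. The mass drawn at an atom $z$ is at most
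\[
    P(z)\sum_{|x-z|\leq4\lambda^{\ell-1}}\frac{P(x)}{P(B(x,\lambda^\ell))}\leq CP(z),
\]
because each interval of length less than $\lambda^\ell$ contributes at most $1$ to the sum. So the two marginals of the pairing add up to at most $(1+C)P$. Take $c_1=2/(1+C)$, with $C\geq1$.
\end{proof}

Given a \emph{delay} $Q\geq0$, let $\mathcal A$ be the random set of all $\ell$ such that $U_j$ is light for $P_j$ at scale $\ell$ for some $j$ with $(j+1)n+Q\leq\ell$. Its law is invariant under translation by $n$. Let $p$ be the average of $\PP(\ell\in\mathcal A)$ over a period.

\begin{lemma}\label{lem:light}
There is $p_0>0$ such that, for every $Q$, we have $p\geq p_0$ for all large $n$.
\end{lemma}
\begin{proof}
Choose $b\geq1$ with $2^{-b}\log\#E\leq\gamma/4$, and let $b'$ be large in terms of $b$ and $\lambda$. Consider the blocks $0\leq j<J$, and let $\mathcal A_J=\mathcal A\cap[0,Jn+\ell_n]$. Below, $o(1)$ refers to letting first $J$ and then $n$ tend to infinity. We have $H(\mathcal A_J)\leq Jn(H(p)+o(1))$, where $H(p)$ is the binary entropy.

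Let $a$ be uniform on $[0,n)$ and independent of everything else. Write $H_*$ for entropy under the law conditioned on the environment, $\mathcal A_J$ and $a$. For $\rho\in2^{\Z}$, define
\[
    e(\rho)=\sum_j\bigl(H_*(\lambda^aU_j;\rho)-H_*(\lambda^aU_j;2\rho)\bigr),
\]
where the sum runs over $0\leq j<J$ with $\rho\leq\lambda^{a+(j+1)n+Q+b'}$. The sum of $e(\rho)$ over $\rho$ telescopes and is at most $Jn\log\#E$. Moreover,
\[
    \EE\sum_jH_*(U_j)\geq J\bigl(H(X_n\mid y)-O(1)\bigr)-H(\mathcal A_J),
\]
while each block has expected entropy at most $\alpha n+o(n)$ at the coarsest scale counted. Therefore
\begin{equation}\label{eq:hidden}
    \EE\sum_\rho e(\rho)\geq Jn\bigl(\gamma-H(p)-o(1)\bigr).
\end{equation}

Call $\rho$ \emph{busy} if $a+\mathcal A_J$ has an element within distance $b'$ of $\log_\lambda\rho$. Each $\rho$ is busy with probability at most $(2b'+1)p$. Suppose that $\rho$ is not busy and that $j$ is counted in $e(\rho)$. Then any two atoms of the conditional law of $\lambda^aU_j$ are at distance less than $2^{-b}\rho$ or greater than $2\rho$, since otherwise one of them would be light at an excluded scale. So the atoms form clusters of diameter less than $2^{-b}\rho$, more than $2\rho$ apart.

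A grid of mesh $\rho'\in[2^{-b}\rho,2\rho]$ separates these clusters and cuts each at most once. Averaging over its translates gives $H_*(\lambda^aU_j;\rho')=c'+c''/\rho'$, with $c',c''$ independent of $\rho'$. Hence $e(\rho)\leq2^{-b}e(2^{-b}\rho)$. Consequently, the scales that are not busy contribute at most $\gamma Jn/4$ to~\eqref{eq:hidden}.

Now take $k$ independent copies of the whole construction, condition each as above, and put $W_j=\sum_{i=1}^k\lambda^{a_i}U_j^{(i)}$. This is an expansion with $2n$ digits, each a sum of at most $k$ elements of $E$. So $H_*(W_j)\leq2n\,\#E\log(k+1)$. By (E2), the entropy of $W_j$ between the scales $\rho$ and $2\rho$ is at least that of any one summand. Thus
\[
    \sum_jH_*(W_j)\geq\sum_{i=1}^k\sum_\rho e_i(\rho)\,\mathbf 1\{\rho\text{ is busy for copy $i$ and for no other copy}\}.
\]
Taking expectations and using independence, we obtain
\[
    2\,\#E\log(k+1)\geq k\bigl(1-k(2b'+1)p\bigr)\bigl(3\gamma/4-H(p)-o(1)\bigr)
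\]
whenever the first bracket is positive. Fix $k$ so that the left side is less than $k\gamma/4$. The inequality then bounds $p$ from below, independently of $Q$.
\end{proof}

\subsection{Pooling different block lengths}

\begin{proof}[Proof of Proposition~\ref{prop:ergodic}]
Let $M$ be large; implied constants will not depend on it. Put $c_2=c_1p_0$ and $N_0=\lceil\lambda^{-2M}\rceil$, and fix $N\geq2N_0/c_2$. Choose delays $Q_i$ and block lengths $n_i$, $1\leq i\leq N$, successively, so that Lemma~\ref{lem:light} applies to each pair, $Q_1>M+2r$ and $Q_{i+1}\geq\max\{Q_i,\ell_{n_i}\}$.

For a large $\ell$, the $i$-th \emph{family} consists of the blocks of length $n_i$ with
\[
    (j+1)n_i+Q_i\leq\ell\leq jn_i+\ell_{n_i}.
\]
All these blocks occupy disjoint sets of positions in $[0,\ell-Q_1)$. Condition on $y$ and on every $B_i$ with $i<\ell-M-r$, except those that lie inside one of the blocks at distance more than $r$ from its ends. The blocks are then independent with the laws $P_j$, and the other digits of $X_{\ell-M-2r}$ are constant.

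Decompose each $P_j$ by Lemma~\ref{lem:pairs} at scale $\ell$. Sample a component independently for each block, and condition on these components too. The $i$-th family contains a pair with probability at least $c_1\PP(\ell\in\mathcal A^{(i)})$, where $\mathcal A^{(i)}$ is the set of light scales for $(Q_i,n_i)$. Average also over $\ell$ in a long interval whose length is divisible by all $n_i$. The expected number of families containing a pair is then at least $c_2N$. So the event $\mathcal G$ that there are at least $N_0$ pairs has probability at least $c_2/2$.

We estimate the entropy of $X$ between the scales $\lambda^\ell$ and $\lambda^{\ell-M}$ using~\eqref{eq:split} with $n=\ell-M$. Discard $X''$ at a cost $O(1)$. Under our conditioning, what remains is the independent sum of a constant, the pairs and $\lambda^{\ell-M}X'$. The last summand alone contributes $g_M(S^{\ell-M}y)-O(1)$.

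On $\mathcal G$, use instead the sum of $N_0$ pairs. By the Littlewood--Offord inequality~\cite{Erd45}, it gives mass $O(N_0^{-1/2})$ to every interval of length $\lambda^\ell$. Its standard deviation is $O(\lambda^{\ell-M})$. Hence it contributes at least $\chi M-O(1)$.

The average of $\EE(g_\ell-g_{\ell-M})$ over $\ell$ tends to $\alpha M$. By (E2), we conclude that
\[
    \alpha M\geq\alpha M+\frac{c_2}{2}(\chi-\alpha)M-\EE|g_M-\alpha M|-O(1).
\]
This is false for large $M$.
\end{proof}

\section{Exact translations}\label{sec:exact}

In Sections~\ref{sec:exact} and~\ref{sec:proofs} we assume that $m\lambda<1$ and that $\Phi$ has no exact overlaps, except where Theorem~\ref{thm:main} and Corollary~\ref{cor:higher} are deduced. Then $u$ and $\Delta(u,v)$ determine $v$. Put $E=D-D$.

\begin{proposition}\label{prop:exact}
There is $c>0$ such that, for every $\delta\in(0,1]$, all large $L$ and all $V\in\R$,
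\[
    \#\{(u,v)\in D^L\times D^L:\ \Delta(u,v)=V,\ \ham(u,v)\geq\delta L\}\leq2m^L\exp(-c\,\delta^{5/4}L).
\]
\end{proposition}

The statement is unaffected if we apply a $\Q(\lambda)$-linear injection to the span of $D$, or translate $D$. So in this section we assume that $\min D=0$, and that $D$ consists of real algebraic numbers if $\lambda$ is algebraic.

\subsection{Carries}

If $e,e'\in E^n$ and $\val e=\val{e'}$, their \emph{carries} are
\begin{equation}\label{eq:carry}
    z_k=\sum_{j<k}(e'_j-e_j)\lambda^{j-k}=-\sum_{j\geq k}(e'_j-e_j)\lambda^{j-k},\qquad0\leq k\leq n.
\end{equation}
They satisfy $z_0=z_n=0$, $|z_k|\leq2C_0$ and $\lambda z_{k+1}=z_k+e'_k-e_k$. Let $\mathcal Z$ be the set of all carries of all such words. It is symmetric.

Suppose that $\lambda$ is transcendental. Choose a $\Q(\lambda)$-basis in which the coordinates of the digits are integer polynomials in $\lambda$. By~\eqref{eq:carry}, the coordinates of a carry are Laurent polynomials with bounded integer coefficients. The first expression bounds their degree, and the second excludes negative powers. So $\mathcal Z$ is finite. In this case we put $\|z\|=0$.

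Suppose that $\lambda$ is algebraic. We argue as in Garsia~\cite{Gar62}. Let $\|z\|$ be the maximum of $|\sigma z|$ over the complex embeddings $\sigma$ of $\Q(\lambda,D)$. At each finite place, one of the expressions in~\eqref{eq:carry} gives $|z_k|_v\leq\max_{x\in E-E}|x|_v$. Hence a fixed integer multiple of $\mathcal Z$ consists of algebraic integers. In the same way, $\sigma\mathcal Z$ is bounded if $|\sigma\lambda|\neq1$. If $|\sigma\lambda|=1$, then $|\sigma z_k|$ changes by $O(1)$ at each step.

Let $F_R=\{z\in\mathcal Z:\|z\|\leq R\}$. Counting lattice points and taking norms, we find in both cases a constant $A$ such that the following hold for $R\geq2$ and $k\geq1$.
\begin{enumerate}[(F1)]
    \item The sums of at most $k$ elements of $F_R$ take at most $(kR)^A$ values.
    \item Distinct elements of $F_R$ differ by at least $R^{-A}$.
    \item Consecutive carries satisfy $\bigl|\|z_{k+1}\|-\|z_k\|\bigr|\leq A$.
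\end{enumerate}
By the carries of two pairs $(u,v)$ and $(u',v')$ with the same value of $\Delta$ we mean those of $v-u$ and $v'-u'$. They can be unbounded when $\lambda$ has a conjugate on the unit circle. The next lemma controls this.

\begin{lemma}\label{lem:confine}
Let $n$ be large and $R=(\log n)^5$. For every $n'\leq n$ and $V\in\R$ there is $\mathcal B\subset D^{n'}$ with $\#\mathcal B\leq m^{n'}\exp(-(\log n)^{9/4})$ such that the carries of any two pairs with $\Delta=V$ and first entries outside $\mathcal B$ lie in $F_R$.
\end{lemma}
\begin{proof}
We may assume that $\lambda$ is algebraic. Then $\Phi$ is exponentially separated. We use two theorems of Shmerkin~\cite{Shm19}, stated for homogeneous systems in~\cite[Theorems 3.1 and 3.2]{Shm21}.

First, the $L^q$ dimension of $\nu$ equals $s$ for all $q>1$. Letting $q\to\infty$, we see that an interval of length $\lambda^\ell$ contains $\val w$ for at most $e^{o(\ell)}$ words $w\in D^\ell$. Second, since $s<1$, for every $\sigma>0$ there is $\varepsilon>0$ such that the following holds for large $\ell$. If $\theta$ is the uniform measure on at least $e^{\sigma\ell}$ points of a fixed bounded interval, and these are $\lambda^\ell$-separated, then
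\begin{equation}\label{eq:flatten}
    \sum_I(\theta*\nu)(I)^2\leq m^{-\ell}e^{-3\varepsilon\ell},
\end{equation}
where $I$ runs over a grid of mesh $\lambda^\ell$.

Take $\ell=\lceil C\log R\rceil$, with $C$ so large that $2\lambda^\ell<R^{-A}$, and take $\sigma=1/(8C)$. Define
\[
    f(t)=m^{-\ell}\#\{(w,w')\in D^\ell\times D^\ell:|\Delta(w,w')-t|\leq C_0\lambda^\ell\}.
\]
Then $f\leq e^{o(\ell)}$. Call $t$ \emph{cheap} if $f(t)\geq e^{-\varepsilon\ell}$. For cheap $t$, the translate of $\nu$ by $t$ gives mass at least $e^{-\varepsilon\ell-o(\ell)}$ to the $O(\lambda^\ell)$-neighbourhood of $K$. This neighbourhood meets $O(m^\ell)$ grid intervals. By~\eqref{eq:flatten} and the Cauchy--Schwarz inequality, the cheap numbers can therefore be covered by $O(e^{\sigma\ell})$ intervals of length $\lambda^\ell$.

By (F2), only $O(R^{1/4})$ elements $z\in F_R$ are differences of two cheap numbers. So some real interval $I_0\subset(R/2,R)$ of length $R^{2/3}$ contains $\|z\|$ for none of them.

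The \emph{states} of a pair $(u,v)$ are $t_k=\sum_{j\geq k}(v_j-u_j)\lambda^{j-k}$. The carries of two pairs are the differences of their states. Put $Q=\lfloor R^{1/2}\rfloor$. If the carries leave $F_R$, then by (F3) we have $\|z_k\|\in I_0$ for $Q$ consecutive $k$, all smaller than $n'-\ell$. So for one of the two pairs, at least half of these $Q$ states are not cheap. Let $\mathcal B$ be the set of first entries of pairs with $\Delta=V$ that have such a run of states.

A run contains an arithmetic progression of step $\ell$ with $g\leq Q/\ell+1$ terms, at least $Q/(2\ell)$ of whose states are not cheap. By (F1) and (F3), there are $n^{O(1)}$ possibilities for the progression and its first state. From a state $t$, there are at most $m^\ell f(t)$ choices for the next $\ell$ letters of $(u,v)$, and they determine the next state. Give weight $e^{\varepsilon\ell}$ to each step that starts at a state which is not cheap. The total weight of the steps from any state is at most $m^\ell e^{o(\ell)}$. So there are at most $m^{g\ell}e^{o(Q)-\varepsilon Q/2}$ choices for these $g\ell$ letters. Hence $\#\mathcal B\leq m^{n'}n^{O(1)}e^{-\varepsilon Q/3}$, which suffices.
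\end{proof}

\subsection{Forcing words}

We next show that a short, suitably chosen piece of $u$ forces $v$ to agree with $u$ locally. The reason is that otherwise we could push points steadily in one direction and fill an interval. Put $C_1=4C_0+1$.

\begin{lemma}\label{lem:greedy}
Let $\mathcal S\subset\R$ be finite, $0<\kappa\leq1$ and $\iota\in\{1,-1\}$. Let $0=j_0<j_1<\cdots<j_r=N$ have gaps at most $G$. Suppose that for every $i\geq1$ and $w\in D^{j_i}$ there is $w'\in D^{j_i}$ with
\[
    \Delta(w,w')\in\mathcal S+\iota\lambda^{j_i}[\kappa,C_1].
\]
Then the sums of at most $C_1N\lambda^{-G}/\kappa$ elements of $\mathcal S$ take at least $(m\lambda)^{-N}/C_1$ values.
\end{lemma}
\begin{proof}
Let $x\in[0,1]$. For $i=0,\ldots,r$ we find $w\in D^{j_i}$ and a sum $\tau$ of elements of $\mathcal S$ with
\[
    0\leq x-\iota(\val w-\tau)\leq C_1\lambda^{j_i}.
\]
Start with the empty word and $\tau=0$. To pass from $i-1$ to $i$, first pad $w$ with zeros. As long as the upper bound fails, replace $w$ by $w'$ and add the corresponding element of $\mathcal S$ to $\tau$. Each replacement lowers the middle term by an amount in $\lambda^{j_i}[\kappa,C_1]$, so at most $C_1\lambda^{-G}/\kappa$ are needed. In the end, $[0,1]$ is covered by intervals of length $C_1\lambda^N$, with $m^N$ of them for each value of $\tau$.
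\end{proof}

Fix a large $R$ and a reference word $e\in E^{n'}$. A \emph{path} over $[b,c)\subset[0,n')$ consists of $u,v\in D^{[b,c)}$ and $z_b,\ldots,z_c\in F_R$ with $\lambda z_{k+1}=z_k+v_k-u_k-e_k$. Thus
\begin{equation}\label{eq:path}
    \lambda^{k'}z_{k'}-\lambda^kz_k=\sum_{k\leq j<k'}(v_j-u_j-e_j)\lambda^j\qquad(b\leq k\leq k'\leq c).
\end{equation}
The path is \emph{idle} on a set of positions if $u=v$ there. Choose $G_0=O(\log R)$ with $4C_0\lambda^{G_0}<R^{-A}$. By (F2), any two paths that are idle on $[k,k+G_0)$ have the same $z_k$.

Call $k$ \emph{quiet} if $k+G_0<n'$ and there is an idle path over $[k,k+G_0]$. Denote the first two carries of such a path by $z^0_k$ and $z^0_{k+1}$. By the choice of $G_0$, this notation is consistent when $k+1$ is also quiet. So if all positions in $[k,k')$ are quiet, every path over this interval satisfies
\begin{equation}\label{eq:quiet}
    \sum_{k\leq j<k'}(v_j-u_j)\lambda^j=\lambda^{k'}(z_{k'}-z^0_{k'})-\lambda^k(z_k-z^0_k).
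\end{equation}

\begin{lemma}\label{lem:force}
There is $M=O(\log R)$, independent of $e$, with the following property. For every $a\in[M,n'-M]$ there is $w_a\in D^{[a-M,a+M)}$ such that every path over $[a-M,a+M)$ with $u=w_a$ is idle on $[a,a+G_0]$.
\end{lemma}
\begin{proof}
Let $\kappa=\min\{1,\frac12\lambda^{G_0}\min(E\cap(0,\infty))\}$, so that $1/\kappa=R^{O(1)}$. Put $G=\lceil C_2\log R\rceil$ and $M=\lceil C_3\log R\rceil$, where first $C_2$ and then $C_3$ are chosen large. In particular, $M>G+G_0$ and $2C_0\lambda^M\leq\kappa$. Write $b=a-M$ and $c=a+M$, and suppose that no word $w_a$ exists.

Call $k\in[b,a]$ \emph{forced} if $k=a$ or $k$ is not quiet. For forced $k$, every $u\in D^{[b,c)}$ admits a path that is not idle on $[k,k+G_0]$. If $u=0$ on $[k,c)$, all differences $v_j-u_j$ there are non-negative, so this path satisfies
\begin{equation}\label{eq:push}
    \theta:=\sum_{k\leq j<c}(v_j-u_j)\lambda^{j-k}-\lambda^{c-k}z_c\in[\kappa,C_1].
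\end{equation}
If $u=\max D$ on $[k,c)$, then $-\theta\in[\kappa,C_1]$ instead.

\emph{Case 1: some forced $k\geq b+G$ is preceded by $G$ quiet positions.} By~\eqref{eq:path}, $z_k=\tau-\theta$, where $\tau=\sum_{k\leq j<c}e_j\lambda^{j-k}$. On $[k,c)$, take $u=0$ if $\tau\leq z_k^0$ and $u=\max D$ otherwise. Then $z_k-z_k^0\in\iota[\kappa,C_1]$ for a fixed sign $\iota$, whatever the letters of $u$ before $k$.

Apply~\eqref{eq:quiet} to the intervals $[k-i,k)$, $1\leq i\leq G$. This verifies the hypothesis of Lemma~\ref{lem:greedy} with $\mathcal S=F_R-F_R$, $j_i=i$ and $N=G$. By (F1), $(m\lambda)^{-G}\leq G^AR^{O(1)}$, where the exponent $O(1)$ does not depend on $C_2$. Since $m\lambda<1$, this is false for large $C_2$.

\emph{Case 2: there is no such $k$.} Going backwards from $a$, we find $0=j_0<j_1<\cdots<j_r=M$ with gaps at most $G$ such that $b+j_i$ is forced for every $i\geq1$. For $k=b+j_i$, take $u=0$ on $[k,c)$. Then~\eqref{eq:path} over $[b,c)$ gives
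\[
    \Delta\bigl(u|_{[b,k)},v|_{[b,k)}\bigr)=\tau'-z_b-\lambda^{j_i}\theta,\qquad\tau'=\sum_{b\leq j<c}e_j\lambda^{j-b}.
\]
By~\eqref{eq:push}, Lemma~\ref{lem:greedy} applies with $\mathcal S=\tau'-F_R$ and $N=M$. Hence $(m\lambda)^{-M}\leq M^{A+1}R^{O(1)}$, where the exponent $O(1)$ depends on $C_2$ but not on $C_3$. This is false for large $C_3$.
\end{proof}

\subsection{The exponential bound}

\begin{lemma}\label{lem:block}
There is $B$ such that, for all large $n$, all $n'\leq n$ and all $V\in\R$, at most $m^{n'}\exp(-(\log n)^2)$ pairs $(u,v)\in D^{n'}\times D^{n'}$ satisfy $\Delta(u,v)=V$ and $\ham(u,v)\geq(\log n)^B$.
\end{lemma}
\begin{proof}
Let $R$ and $\mathcal B$ be as in Lemma~\ref{lem:confine}. We may assume that some pair with $\Delta=V$ has its first entry outside $\mathcal B$. Take its difference as the reference word $e$. Then every pair with $\Delta=V$ and $u\notin\mathcal B$ gives a path over $[0,n')$.

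Call $a\in[M,n'-M]$ a \emph{stop} of $u$ if $u=w_a$ on $[a-M,a+M)$. If $u$ admits a path, then each of its stops $a$ is quiet and has $z_a=z_a^0$. Put
\[
    P=2M\bigl(1+m^{2M}\lceil(\log n)^3\rceil\bigr)=(\log n)^{O(1)}.
\]
For uniformly random $u$, stops at positions at least $2M$ apart occur independently, each with probability $m^{-2M}$. So a fixed set of $P$ positions contains no stop with probability at most $\exp(-(\log n)^3)$.

If at least $P$ positions are not quiet, this bounds the proportion of words that admit a path, and we are done. Otherwise, discard a proportion $n\exp(-(\log n)^3)$ of the words so that every $P$ consecutive positions contain a stop. Suppose that all positions between two consecutive stops $a<a'$ are quiet. Then~\eqref{eq:quiet} gives $\sum_{a\leq j<a'}(v_j-u_j)\lambda^j=0$. As there are no exact overlaps, $u=v$ on $[a,a')$. Thus $u$ and $v$ differ only within distance $P$ of an end of the word or of a position that is not quiet. Hence $\ham(u,v)=O(P^2)$.
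\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
By monotonicity, it suffices to treat small $\delta$ with $c=1$. Put $n=\lceil\delta^{-2}\rceil$ and $W=\lceil(\log n)^B\rceil\leq\delta^{-1/4}/2$. Cut a pair $(u,v)$ into segments from left to right. A segment ends as soon as it contains $W$ differences, in which case it is \emph{full}, or has length $n$, or reaches the end of the word.

At most $\delta^2L+1$ segments are not full. So if $\ham(u,v)\geq\delta L$ and $L$ is large, the number $f$ of full segments is at least $\delta L/(2W)$, and there are at most $2f$ segments in all.

For each segment, record its length, its value of $\Delta$, and whether it is full. Two pairs with total value $V$ and the same earlier records have carry $0$ at the start of the next segment. By (F3), their carry at its end lies in $F_{An}$. So there are $n^{O(1)}$ possibilities for each successive record, and $n^{O(f)}$ lists of records with $f$ full segments. By Lemma~\ref{lem:block}, each list belongs to at most $m^L\exp(-f(\log n)^2)$ pairs. The total is at most
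\[
    m^L\sum_{f\geq\delta L/(2W)}e^{-f}\leq2m^L\exp(-\delta^{5/4}L).\qedhere
\]
\end{proof}

\section{Real translations and unique codings}\label{sec:proofs}

\subsection{The dimension gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $c$ be as in Proposition~\ref{prop:exact}, decreased so that $c\leq\chi-\log m$. For a shift-invariant measure $\theta$ on $(D\times D)^{\Z}$, let $h(\theta)$ be its entropy and put $\delta(\theta)=\theta(u_0\neq v_0)$. Let $\Delta_n$ be the value of $\Delta$ on the positions $[0,n)$. We claim that
\begin{equation}\label{eq:variational}
    h(\theta)-\liminf_n\frac1nH_\theta(\Delta_n;\lambda^n)\leq\log m-c\,\delta(\theta)^{5/4}.
\end{equation}

Suppose first that $\theta$ is ergodic. By the ergodic theorem and Proposition~\ref{prop:exact}, $h(\theta)-\lim_nH_\theta(\Delta_n)/n$ is at most the right side of~\eqref{eq:variational}. So is $h(\theta)-\chi$, because $h(\theta)\leq2\log m$. Now apply Proposition~\ref{prop:ergodic} to $\xi_k=v_k-u_k$. The general case follows by ergodic decomposition, using (E2), Fatou's lemma and Jensen's inequality.

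Choose a sequence of lengths $L$ realizing the upper limit in the theorem, which we may assume is not $-\infty$. For each $L$, let $(u,v)$ be uniform on a set of pairs attaining $N_L(\delta)$. Along a subsequence, the averages of its shifted laws converge to an invariant measure $\theta$ with $\delta(\theta)\geq\delta$.

Fix $n$. For $k\leq L-n$, let $Y_k$ be the restriction of $(u,v)$ to $[k,k+n)$, and put $Q_k=\lfloor\Delta(Y_k)/\lambda^n\rfloor$. Since $\Delta(u,v)$ is within $\lambda^L$ of a fixed number, the letters before $k$ determine $Q_k$ up to $O(1)$ possibilities. Hence the entropy of $Y_k$ given these letters is at most $H(Y_k\mid Q_k)+O(1)$. Apply the chain rule along each residue class modulo $n$ and average. By concavity of conditional entropy,
\[
    \lim_L\frac1L\log N_L(\delta)\leq\frac1n\bigl(H_\theta(Y_0)-H_\theta(\Delta_n;\lambda^n)+O(1)\bigr).
\]
Let $n\to\infty$ and use~\eqref{eq:variational}.
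\end{proof}

\subsection{Connected patterns}

Fix $t\neq0$. A \emph{change} is a triple $(k,d,d')$ with $k\geq0$ and distinct $d,d'\in D$. It has \emph{position} $k$ and \emph{value} $(d'-d)\lambda^k$. A \emph{pattern} $\pi$ consists of finitely many changes at distinct positions, together with a \emph{root} of value $-t$. The value of a subset of $\pi$ is the sum of the values of its elements. Write $|\pi|$ for the number of changes. Let $[\pi]$ be the set of $\omega$ with $\omega_k=d$ for every change $(k,d,d')$ of $\pi$, so that $\mu([\pi])=m^{-|\pi|}$.

Two non-zero numbers are \emph{close} if the ratio of their absolute values lies in $[1/4,4]$. We partition a pattern into classes by the following \emph{merging procedure}. Start with the class consisting of the root. Insert the changes in order of position, each as a new class. After an insertion, as long as the class containing the newest change is close in value to another class, merge it with the largest such class in absolute value.

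The classes that occur at any time are the \emph{nodes} of $\pi$. There are at most $2|\pi|+1$ of them. We call $\pi$ \emph{connected} if the procedure ends with one class. We note two properties.
\begin{enumerate}[(M1)]
    \item At the end no two classes are close. So the absolute value of each class is at most $3/2$ times that of the whole pattern.
    \item The final class of the root is a connected pattern. Indeed, its elements never merge with the others, so running the procedure on this class alone produces the same merges.
\end{enumerate}

Let $\Omega$ be the Borel set of all $\omega$ such that $\Pi(\omega)+t\in K$ but no prefix $u$ of $\omega$ satisfies $\val u+t=\val v$ for a word $v$ of the same length. Our aim is to show that $\gamma:=\mu(\Omega)$ is zero.

Fix a small $\beta>0$ and write $b=\lfloor\beta n/2\rfloor$. Let $\mathcal P_n$ be the set of connected patterns $\pi$ such that
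\begin{enumerate}[(P1)]
    \item all positions of $\pi$ lie in $[0,n)$, and its value has modulus at most $2C_0\lambda^n$;
    \item $|\pi|\geq1/\beta$;
    \item at most $2\beta|\pi|$ changes have position at least $n-b$.
\end{enumerate}

\begin{lemma}\label{lem:kraft}
For infinitely many $n$, we have $\sum_{\pi\in\mathcal P_n}m^{-|\pi|}\geq\gamma/3$.
\end{lemma}
\begin{proof}
Let $\omega\in\Omega$ and choose $\eta$ with $\Pi(\eta)=\Pi(\omega)+t$. Apply the merging procedure to the changes $(k,\omega_k,\eta_k)$ with $k<n$ and $\omega_k\neq\eta_k$. Let $\pi_n$ be the final class of the root. Then $\omega\in[\pi_n]$ and $\pi_n\subset\pi_{n+1}$. The whole pattern has value of modulus at most $C_0\lambda^n$. By (M1) and (M2), $\pi_n$ is connected and satisfies (P1).

The value of $\pi_n$ is never zero. Otherwise, applying its changes to the prefix $u$ of $\omega$ of length $n$ would give a word $v$ with $\val v=\val u+t$. Since these values tend to zero, $|\pi_n|\to\infty$.

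Let $n_j=\lfloor(1+\beta)^j\rfloor$. The sequence $|\pi_{n_j}|$ is non-decreasing and at most $(1+\beta)^j$. So
\[
    |\pi_{n_{j+1}}|\leq(1+\beta)^2|\pi_{n_j}|
\]
for a set of $j$ of lower density at least $1/2$. For large $j$ in this set and $n=n_{j+1}$, we have $n-b\geq n_j$, and hence $\pi_n\in\mathcal P_n$. By Fatou's lemma, $\bigcup_{\pi\in\mathcal P_n}[\pi]$ has measure at least $\gamma/3$ for infinitely many $n$.
\end{proof}

\subsection{Superposing patterns}

We now superpose many shifted patterns at random. Connectedness will let us separate them again with very little extra information, so that almost no entropy is lost.

\begin{proof}[Proof of Theorem~\ref{thm:translate}]
The case $t=0$ is trivial. Let $t\neq0$ and suppose that $\gamma>0$. Take $\beta\leq\gamma/3$ small, and a large $n$ as in Lemma~\ref{lem:kraft}. Implied constants below do not depend on $\beta$ or $n$. Choose weights $0<q(\pi)\leq m^{-|\pi|}$ with
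\[
    \sum_{\pi\in\mathcal P_n}q(\pi)|\pi|=\beta .
\]

\emph{Step 1: the random pair.} Form a random collection $\mathcal X$ by including each $(p,\pi)\in[0,b)\times\mathcal P_n$ independently with probability $q(\pi)$. We regard the member $(p,\pi)$ as the pattern $\pi$ shifted by $p$. All its values, including that of its root, are then multiplied by $\lambda^p$. The expected total number of changes is $N=b\beta\leq\beta^2n/2$, and
\begin{equation}\label{eq:HX}
    H(\mathcal X)\geq b\sum_\pi q(\pi)\log\frac1{q(\pi)}\geq N\log m .
\end{equation}

\emph{Discard} a change if its position is at least $n$, or if another member has a change at the same position. The expected number of changes at any given position is at most $\beta$. By (P3) and independence, the expected number of discarded changes is at most $3\beta N$.

Define $u,v\in D^n$ as follows. For each retained change $(k,d,d')$, put $(u_k,v_k)=(d,d')$. At every other position, let $u_k=v_k$ be an independent uniform digit. Then
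\begin{equation}\label{eq:active}
    \EE\ham(u,v)\geq(1-3\beta)N\geq\beta^2n/4 .
\end{equation}

\emph{Step 2: recovering the collection.} Let $Z_1$ be the multiset of the shifts $p$ of the members of $\mathcal X$. By (P2), its expected size is at most $\beta N$. Let $Z_2$ be the multiset of discarded changes. From $(u,v,Z_1,Z_2)$ we know all roots and all changes, but not yet which of them belong together.

To find this out, start from the roots and insert all changes in order of position, breaking ties by fixed rules. Whenever the newest class looks for a partner, go through the classes close to it in decreasing order of absolute value. Ask of each whether it belongs to the same member of $\mathcal X$, and merge at the first positive answer. This runs the merging procedures of all members simultaneously. Since the members are connected, the final classes are exactly the members. So if $Z_3$ is the string of answers and $Z=(Z_1,Z_2,Z_3)$, then $(u,v,Z)$ determines $\mathcal X$.

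The number of positive answers equals the number of changes. The negative answers correspond to distinct ordered pairs of close nodes from different members. As $\lambda<1/2$, at most $5$ shifts of a given node are close to a given number. So a given node is close, on average, to at most $5\sum_\pi q(\pi)(2|\pi|+1)\leq15\beta$ nodes of other members. The expected number of negative answers is therefore at most $45\beta N$.

A random binary string with at most $x$ zeros and $y$ ones in expectation has entropy at most
\[
    x\log\bigl(e(x+y)/x\bigr)+O\bigl(\log(2+x+y)\bigr).
\]
This follows by conditioning on the two counts, bounding the binomial coefficient, and using Jensen's inequality. It applies to $Z_3$. It also applies to $Z_1$ and $Z_2$, if we encode a multiset by listing its multiplicities in unary. In each case $x=O(\beta^3n)$ and $y=O(n)$. Thus
\begin{equation}\label{eq:HZ}
    H(Z)=O\bigl(\beta^3\log(1/\beta)\,n+\log n\bigr).
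\end{equation}
On the other hand, the expected number of independent uniform digits used in Step 1 is at least $n-N$. With~\eqref{eq:HX}, this gives
\begin{equation}\label{eq:full}
    H(u,v,Z)=H(\mathcal X)+H(u,v\mid\mathcal X)\geq n\log m .
\end{equation}

\emph{Step 3: the contradiction.} The number $\Delta(u,v)$ is the total value of the members, minus the values of the roots and of the discarded changes. By (P1), it lies within $2C_0\lambda^n\#\mathcal X$ of a number determined by $Z$. Hence
\[
    Z'=\bigl(Z,\lfloor\Delta(u,v)/\lambda^n\rfloor,\ham(u,v)\bigr)
\]
has entropy at most $H(Z)+O(\log n)$. Given $Z'$, the pair $(u,v)$ has at most $N_n(\ham(u,v)/n)$ possible values.

Since $N_n(\delta)$ is monotone in $\delta$, the bound in Theorem~\ref{thm:gap} is uniform over $\delta\in[0,1]$. By Jensen's inequality and~\eqref{eq:active},
\[
    H(u,v\mid Z')\leq n\log m-c(\beta^2/4)^{5/4}n+o(n).
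\]
Compare this with~\eqref{eq:HZ} and~\eqref{eq:full}, and let $n\to\infty$. We obtain $\beta^{5/2}=O(\beta^3\log(1/\beta))$, which is false for small $\beta$. Hence $\mu(\Omega)=0$.

The last assertion of the theorem follows, since $\varphi_u+t=\varphi_v$ implies $K_u\subset K\cap(K-t)$.
\end{proof}

\subsection{Uniqueness of codings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), and let $d\neq d'$. If $\Pi(d\omega)\in K_{d'}$, then $\Pi(\omega)+t\in K$ for $t=(d-d')/\lambda$. An identity $\varphi_u+t=\varphi_v$ would give the exact overlap $\varphi_{du}=\varphi_{d'v}$. By Theorem~\ref{thm:translate}, the set of such $\omega$ is therefore null. This proves (4).

If (4) holds, then by shift invariance almost no $\omega$ has a shift in $\Pi^{-1}(\mathcal C)$, which gives (5). Conversely, (5) implies (4). Since (5) is unchanged on passing to the second iterate, the reduction to $\lambda>0$ is harmless.

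If $\dimh\nu<s$, then almost every point has continuum many codings. This is~\cite[Proposition 1.4]{SX26}, a consequence of the dimension conservation of Feng and Hu~\cite{FH09}. It proves the last assertion and the implication (5) $\Longrightarrow$ (3). The implications (3) $\Longrightarrow$ (2) $\Longrightarrow$ (1) are standard.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Passing to an iterate, we may assume that $O$ is the identity. Choose a linear functional that is injective on the countable set of points $\varphi_u(0)$. It maps the system to a homogeneous IFS on $\R$ with the same similarity dimension and no exact overlaps. Two codings of a point are also codings of its image, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Open questions}

\begin{question}
Does Theorem~\ref{thm:main} hold for homogeneous systems with $s=1$?
\end{question}

This case includes the projections of the four-corner Cantor set. The strict inequality $m\lambda<1$ enters in Lemmas~\ref{lem:confine} and~\ref{lem:force} and in~\eqref{eq:variational}. Theorems~\ref{thm:translate} and~\ref{thm:gap} are false for an interval, so a different argument is required.

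\begin{question}
Does Theorem~\ref{thm:main} hold for inhomogeneous systems with $s<1$?
\end{question}

Our superposition of patterns relies on the fact that the value of a change depends only on its position. With unequal ratios, it depends on all the preceding letters.

\begin{question}
Can $\delta^{5/4}$ be replaced by $\delta$ in Theorem~\ref{thm:gap}?
\end{question}

\end{document}
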